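\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Area}{Area}
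\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Uniform asymptotics of large gaps]{Uniform asymptotics of large gaps between directions in arbitrary planar quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hammarhjelm, Str\"ombergsson and Yu showed that the limiting gap distribution of the directions in certain quadratic quasicrystals has tail $a s^{-2}$. We prove a tail law $(a+o(1))s^{-2}$ for every regular planar cut-and-project set and every observer, with $a>0$ for all but countably many observers. For convex or semi-algebraic windows the law already holds at finite radius $R$, throughout the optimal range $s\to\infty$, $s=o(R)$. In the quadratic case we give error terms in both variables.
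\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gaps between directions}
Let $\cP\subset\R^2$ be a locally finite set of asymptotic density $c_\cP>0$. There are $N(R)\sim c_\cP\pi R^2$ points $x\in\cP$ with $0<|x|\le R$. Their directions, taken with multiplicity, cut the unit circle into $N(R)$ arcs, of lengths $\gamma_1(R)\ge\gamma_2(R)\ge\cdots\ge0$. Put
\[
F_R(s):=\frac1{N(R)}\#\Bigl\{j:\ \gamma_j(R)\ge\frac{2\pi s}{N(R)}\Bigr\},\qquad G_R(s):=\int_s^\infty F_R(t)\,dt .
\]
The limit $F(s)=\lim_{R\to\infty}F_R(s)$ was computed for $\Z^2$ by Boca, Cobeli and Zaharescu \cite{BCZ}. Translated lattices were treated by Marklof and Str\"ombergsson \cite{MS10}; irrational translates give the distribution of Elkies and McMullen \cite{EM}. Numerical work on quasicrystals was begun by Baake, G\"otze, Huck and Jakobi \cite{BGHJ}.

\subsection{Known results for cut-and-project sets}
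Write the points of $\R^n=\R^2\times\R^m$ as $z=(\pi z,z^\star)$. Let $\cL\subset\R^n$ be a lattice and $\cA$ the closure of $\cL^\star:=\{\ell^\star:\ell\in\cL\}$. Let $\cW\subset\cA$ be a \emph{regular window}: it is bounded, it has non-empty interior and Haar-null boundary in $\cA$, and $\pi$ is injective on $\{\ell\in\cL:\ell^\star\in\cW\}$. We place an observer at $q\in\R^2$ and study
\begin{equation}\label{eq:P}
\cP=\cP(\cW,\cL)-q,\qquad \cP(\cW,\cL):=\{\pi\ell:\ \ell\in\cL,\ \ell^\star\in\cW\}.
\end{equation}
By Marklof and Str\"ombergsson \cite[Cor.~3]{MS15}, $F(s)$ exists for every such $\cP$ and is continuous for $s>0$. Set $G(s)=\int_s^\infty F(t)\,dt$.

The tail of $F$ was found in one example by Hammarhjelm \cite{Ham}, and then by Hammarhjelm, Str\"ombergsson and Yu \cite{HSY} in the following setting:
\begin{equation}\label{eq:quad}
\cL=\cL_K:=\{(x,x'):x\in\cO_K^2\},\qquad \cW\text{ open},\qquad 0\in\cW,\qquad q=0 .
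\end{equation}
Here $K$ is a real quadratic field and $x'$ is the conjugate of $x$. Their main theorem states that $G(s)\sim a_\cP s^{-1}$ and $F(s)\sim a_\cP s^{-2}$ with $a_\cP>0$, and that for convex $\cW$,
\begin{equation}\label{eq:HSY}
G(s)=a_\cP s^{-1}+O(s^{-2}\log s),\qquad F(s)=a_\cP s^{-2}+O\bigl(s^{-5/2}\sqrt{\log s}\bigr).
\end{equation}
They also announce preliminary work covering the rhombic Penrose tilings. In these results $R$ tends to infinity first, so they give no explicit range of $s$ in which the tail law describes the gaps in a given disc.

\subsection{Main results; uniform tail asymptotics}
We remove all the hypotheses in \eqref{eq:quad}, and we let $s$ and $R$ grow together. Call $\cW$ \emph{tame} if it is a finite union of open subsets of $\cA$, each of which is convex or semi-algebraic.

In Section~\ref{sec:normal} we define lattices of \emph{Hilbert type}. They include the Minkowski embeddings of full-rank subgroups of $K^2$ for all real number fields $K$. In particular they include the lattices behind the Ammann--Beenker, shield, T\"ubingen triangle and rhombic Penrose tilings; see \cite[Sec.~1.5]{HSY}. Implied constants may depend on $\cP$ throughout.

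\begin{thm}\label{thm:main}
For every set $\cP$ as in \eqref{eq:P} there is a constant $a_\cP\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $sG(s)\to a_\cP$ and $s^2F(s)\to a_\cP$ as $s\to\infty$. Moreover $F_R(s)\ll s^{-2}$, uniformly for all $s>0$ and all large $R$.
\item[(ii)] If $\cW$ is tame, then
\begin{equation}\label{eq:uniform}
s^2F_R(s)\to a_\cP\qquad\text{as }\ \min(s,R/s)\to\infty .
\end{equation}
\item[(iii)] We have $a_\cP>0$ if $q$ lies outside the countable set $\Q\,\pi(\cL)$. If $\cL$ is of Hilbert type, then $a_\cP>0$ for every $q$. If it is not, then $a_\cP=0$ whenever $q=\pi\ell$ with $\ell\in\cL$ and $\ell^\star$ in the interior of $\cW$.
\end{enumerate}
\end{thm}

A formula for $a_\cP$, valid in all cases, is given in Theorem~\ref{thm:explicit}. In the setting of \eqref{eq:HSY} we can make \eqref{eq:uniform} quantitative.

\begin{thm}\label{thm:rate}
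Assume \eqref{eq:quad}, with $\cW$ convex. Then, uniformly for large $R$ and $2\le s\le R/2$,
\[
F_R(s)=\frac{a_\cP}{s^2}\Bigl(1+O\Bigl(\frac{\log s}{s}+\frac{\log(R/s)}{R/s}\Bigr)\Bigr).
\]
\end{thm}

Letting $R\to\infty$ gives the error term $O(s^{-3}\log s)$ for $F$, which implies both estimates in \eqref{eq:HSY}.

\begin{remark}
Some condition on the window is necessary in (ii). Proposition~\ref{prop:wild} gives a regular window satisfying \eqref{eq:quad} for which \eqref{eq:uniform} is false. When $a_\cP=0$, our results only say that the tail is $o(s^{-2})$; we do not determine its order.
\end{remark}

\subsection{The largest gaps, and a formula for $a_\cP$}
For a unit vector $e$, let $e^\perp$ be its rotation by $\pi/2$. A \emph{corridor} is a pair $(e,I)$, where $I$ is a maximal non-empty open interval disjoint from $\{x\cdot e^\perp:x\in\cP\}$ and $0\in\overline I$. It is thus an oriented empty strip which contains or touches the observer. Its \emph{width} is $|I|$. Let $C(X)$ be the number of corridors of width at least $1/X$.

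\begin{thm}\label{thm:largest}
Let $\cW$ be open. Then $C(X)$ is finite. If $\omega_1\ge\omega_2\ge\cdots$ are the widths of the corridors, followed by zeros if there are finitely many, then $R\gamma_k(R)\to\omega_k$ for each $k$. Consequently, if $R\to\infty$ and $s/R\to c_\cP/(2X)$, where $1/X$ is not a width, then
\begin{equation}\label{eq:transition}
s^2F_R(s)\to\frac{c_\cP}{4\pi}\,\frac{C(X)}{X^2}.
\end{equation}
\end{thm}

Since $C$ is integer-valued, the range $s=o(R)$ in \eqref{eq:uniform} cannot be enlarged when $a_\cP>0$.

\begin{cor}\label{cor:moment}
If $\cW$ is tame, then
\[
a_\cP=\frac{c_\cP}{4\pi}\lim_{X\to\infty}\frac{C(X)}{X^2},\qquad
\frac1{N(R)}\sum_j\Bigl(\frac{N(R)\gamma_j(R)}{2\pi}\Bigr)^2=(2a_\cP+o(1))\log R .
\]
\end{cor}

The second formula is an analogue of a theorem of Hall \cite{Hall} on Farey fractions. As an example of an evaluation of $a_\cP$, we show in Section~\ref{sec:generic} that for almost every $\cL$, every connected open window and every $q\notin\Q\,\pi(\cL)$,
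\begin{equation}\label{eq:generic}
a_\cP=\frac{\vol(\cW)\,\vol\bigl((\cW-\cW)^*\bigr)}{4\binom{m+3}{3}\zeta(m+2)},
\end{equation}
where $B^*=\{z:z\cdot w\le1\ \forall w\in B\}$ denotes the polar set. For $m=0$ this is $3/(2\pi^2)$, in agreement with \cite{EM}.

\subsection{Method}
We attach to each large gap a vector of the dual lattice, and we count these vectors. The main point (Proposition~\ref{prop:good}) is that a typical dual vector has no nearly parallel companions, except for its multiples by elements of one fixed number field. This replaces the analysis of Hilbert modular cusps in \cite{HSY}, and it makes sense at finite $R$.

Several ingredients have precedents. The passage through $G$, and the comparison of a lattice with a union of filled planes, are taken from \cite{Ham,HSY}. Corridors are known to govern free path tails in the periodic Lorentz gas \cite{Det}, and their presence in quasicrystals was noted in \cite{KS,ASW}. Our number field is modelled on the one in the classification of R\"uhr, Smilansky and Weiss \cite{RSW}, which we do not otherwise use. Poisson summation and sieving over ideals, as in Section~\ref{sec:rate}, were applied to cut-and-project sets in \cite{KL,GKW}.

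\section{Preliminaries}

\subsection{A normal form and a number field}\label{sec:normal}
Let $\cA^\circ$ be the identity component of $\cA$. The window meets finitely many cosets $\ell_j^\star+\cA^\circ$, with $\ell_j\in\cL$. Put $p_j=\pi\ell_j-q$ and $\cW_j=(\cW-\ell_j^\star)\cap\cA^\circ$. We replace $\R^m$ by $\cA^\circ$, and $\cL$ by the lattice $\cL\cap(\R^2\times\cA^\circ)$. From now on, then, $\cL^\star$ is dense in $\R^m$ and
\begin{equation}\label{eq:normal}
\cP=\bigcup_j\{x\in\R^2:\ (x-p_j,w)\in\cL\text{ for some }w\in\cW_j\}.
\end{equation}

Let $\Lambda$ be the dual lattice of $\cL$. As $\cL^\star$ is dense, $\pi$ is injective on $\Lambda$. Write
\[
\Lambda(X,M):=\{v\in\Lambda:\ |\pi v|<MX,\ |v^\star|<M\}.
\]
The points $\pi v$ with $|v^\star|<M$ are uniformly separated, so
\begin{equation}\label{eq:trivial}
\#\bigl(\Lambda(X,M)\setminus\{0\}\bigr)\ll_MX^2\qquad\text{for all }X>0 .
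\end{equation}
Call a subspace \emph{rational} if it is spanned by vectors of $\Lambda$. Let $V=\R^2\times V^\star$ be the smallest rational subspace containing $E:=\R^2\times\{0\}$, and put $\Lambda_0=\Lambda\cap V$. By Kronecker's theorem, $\overline{\Lambda^\star}=\Lambda^\star+V^\star$, and this group has identity component $V^\star$.

Let $K$ be the set of $t\in\R$ for which there is a linear map $T_t:V\to V$ of the form
\[
T_t(x,w)=(tx,T_t^\star w)\qquad\text{with}\qquad T_t(\Q\Lambda_0)\subset\Q\Lambda_0 .
\]
The map $T_t$ is unique, because $\pi$ is injective on $\Q\Lambda_0$. Hence $K$ is a finite-dimensional $\Q$-subalgebra of $\R$, that is, a real number field. The $K$-vector space $\Q\Lambda_0$ has dimension at least $2$, since $\pi(\Lambda_0)$ spans $\R^2$. We say that $\cL$ is of \emph{Hilbert type} if this dimension equals $2$.

For example, let $\cL$ be the Minkowski embedding of a finitely generated full-rank subgroup of $K_0^2$, where $K_0\subset\R$ is a number field. Then $\Lambda$ has the same form, $V=\R^n$ and $K\supset K_0$. So $K=K_0$ and $\cL$ is of Hilbert type.

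\subsection{Empty sectors and dual vectors}
We use a form of Khintchine's transference theorem; cf.\ \cite[Ch.~V]{Cas}.

\begin{lem}\label{lem:kron}
There is $c_n\ge1$ with the following property. Let $\cM\subset\R^n$ be a lattice, $z\in\R^n$ and $\eta>0$. If $u\cdot z\in\Z$ for all $u$ in the dual lattice with $|u|\le c_n/\eta$, then $\dist(z,\cM)<\eta$.
\end{lem}
\begin{proof}
By scaling we may take $\eta=1$. Fix a smooth $f$ supported in the open unit ball, with $\hat f\ge0$ everywhere and $\hat f(u)\ge1$ for $|u|\le1$. Let $N_0$ be the number of dual vectors with $|u|\le 1$. A cube of diameter $1$ contains at most $N_0$ dual vectors. Hence $\sum_{|u|>c_n}\hat f(u)\le N_0/2$ if $c_n$ is large in terms of $f$. Poisson summation now gives $\covol(\cM)\sum_{\ell\in\cM}f(z+\ell)\ge N_0/2>0$.
\end{proof}

Put $e_\theta=(\cos\theta,\sin\theta)$. For $R,X>0$ with $RX\ge1$, define
\begin{gather*}
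S_\theta:=\Bigl\{\rho e_\phi:\ 0<\rho\le R,\ \theta<\phi<\theta+\frac1{RX}\Bigr\},\\
A_\theta(\xi,\zeta,w):=(R\xi e_\theta+X^{-1}\zeta e_\theta^\perp,\ w).
\end{gather*}
The dual lattice of $A_\theta^{-1}\cL$ consists of the vectors
\begin{equation}\label{eq:dual}
(R\,\pi v\cdot e_\theta,\ X^{-1}\pi v\cdot e_\theta^\perp,\ v^\star),\qquad v\in\Lambda .
\end{equation}

\begin{lem}\label{lem:flat}
There is $M_0\ge1$, depending only on $m$ and on the radius of a ball contained in some $\cW_j$, such that if $S_\theta\cap\cP=\emptyset$ then \eqref{eq:dual} has length less than $M_0$ for some $v\ne0$.
\end{lem}
\begin{proof}
In the coordinates $(\xi,\zeta)$, the sector contains the triangle $\{0<\zeta<\xi<\frac12\}$. By \eqref{eq:normal}, $A_\theta^{-1}\cL$ misses a translate of the product of this triangle with $\cW_j$. It therefore misses a ball of fixed radius. Apply Lemma~\ref{lem:kron} to the centre of that ball.
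\end{proof}

Call $M$ \emph{admissible} if $\{|w|=M\}$ is Haar-null in $\overline{\Lambda^\star}$. All but countably many $M$ are admissible. We enlarge $M_0$ so that it is admissible.

\subsection{Nearly parallel dual vectors}
Let $\SL_2(\R)$ act on row vectors in $\R^n$ through the first two coordinates. By Ratner's theorem \cite{Rat}, the closure of $\Lambda\SL_2(\R)$ in the space of lattices is an orbit $\Lambda H\cong\Gamma\backslash H$. Here $H\supset\SL_2(\R)$ is a closed connected subgroup of $\SL_n(\R)$, and the stabilizer $\Gamma$ of $\Lambda$ is a lattice in $H$. Let $\mu$ be the invariant probability measure. We quote two results of \cite{MS14}.
\begin{enumerate}
\item[(a)] Let $h_{\theta,X}\in\SL_2(\R)$ be the map $x\mapsto(X^{-1}x\cdot e_\theta,\ Xx\cdot e_\theta^\perp)$. For $\theta$ uniform in $[0,2\pi)$, the law of $\Gamma h_{\theta,X}$ tends weakly to $\mu$ as $X\to\infty$ \cite[Thm.~4.1]{MS14}.
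\item[(b)] For admissible $M$, the set $\{\pi v:v\in\Lambda,\ |v^\star|<M\}$ has an asymptotic density $c_M$. For Borel sets $\cC\subset\R^2\setminus\{0\}$, the $\mu$-mean number of points of $\{\pi z:z\in\Lambda h,\ |z^\star|<M\}$ in $\cC$ is $c_M\Area(\cC)$ \cite[Prop.~3.2, Thm.~1.5]{MS14}.
\end{enumerate}

Say that $u\in\Lambda$ is \emph{linked} to $v\in\Lambda\setminus\{0\}$ if $\det(\pi(uh),\pi(vh))=0$ for all $h\in H$.

\begin{lem}\label{lem:linked}
If $u$ is linked to $v$, there is $t\in K$ such that $\pi(uh)=t\,\pi(vh)$ for all $h\in H$.
\end{lem}
\begin{proof}
Near the identity we have $\pi(vh)\neq0$ and $\pi(uh)=t(h)\pi(vh)$, with $t(h)$ analytic. Fix such an $h$ and put $z=uh-t(h)vh\in\ker\pi$. Differentiating along $B\in\operatorname{Lie}(H)$ gives
\[
\pi(zB)=(Bt)(h)\,\pi(vh).
\]
Replace $B$ by $A^{-1}BA$ with $A\in\SL_2(\R)$. Since $zA^{-1}=z$, we find that $\pi(zB)A\in\R\,\pi(vh)$ for every $A$. This forces $\pi(zB)=0$, and so $Bt=0$. Thus $t$ is constant near the identity, and the asserted identity holds on $H$ by analyticity.

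To see that $t\in K$, let $U\subset\R^n\times\R^n$ be the span of $\{(v\gamma,u\gamma):\gamma\in\Gamma\}$. It is rational and $\Gamma$-invariant, and $\pi z_2=t\pi z_1$ for all $(z_1,z_2)\in U$.

It is also $\SL_2(\R)$-invariant, by the recurrence argument for Borel's density theorem (cf.\ \cite{Fur}). Indeed, fix a unipotent one-parameter subgroup of $\SL_2(\R)$. For almost every $h$, the point $Uh$ of the Grassmannian is recurrent under it. A unipotent orbit in a Grassmannian has polynomial Pl\"ucker coordinates, and so converges to a fixed point. Hence $Uh$ is fixed for almost every $h$, and by continuity $U$ is fixed.

Therefore $U$ contains $(vA-v,uA-u)$ for all $A\in\SL_2(\R)$, and so contains $\{(z,tz):z\in E\}$. The first projection of the rational space $U\cap(V\times V)$ is a rational subspace of $V$ containing $E$, hence equals $V$. The kernel of this projection is rational and lies in $\{0\}\times\ker\pi$, hence is zero. So $U\cap(V\times V)$ is the graph of a rational map $T$ with $\pi T=t\pi$ and $T|_E=t$. This means that $t\in K$.
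\end{proof}

\begin{prop}\label{prop:good}
For all $M,\ve>0$ there are $\delta>0$ and a finite set $\cT\subset K$ such that, for all large $X$, all but $\ve X^2$ of the vectors $v\in\Lambda(X,M)$ are \emph{good} in the following sense:
\[
u\in\Lambda(X,M),\quad|\det(\pi u,\pi v)|\le\delta\qquad\Longrightarrow\qquad\pi u\in\cT\,\pi v .
\]
\end{prop}
\begin{proof}
We adapt the averaging argument used for visible points in \cite{MS15}. We may enlarge $M$ so that it is admissible. Let $\cC=\{0<x_1<M,\ |x_2|<x_1\}$, which has area $M^2$. Let $\psi_{\delta,\cT}(h)$ count the $v\in\Lambda$ with $\pi(vh)\in\cC$ and $|(vh)^\star|<M$ that have the following property: every $u\in\Lambda$ with
\begin{equation}\label{eq:region}
|(uh)_1|\le M,\qquad|(uh)^\star|\le M,\qquad|\det(\pi(uh),\pi(vh))|\le\delta
\end{equation}
is linked to $v$, with ratio $t\in\cT$. This defines a function on $\Gamma\backslash H$. Condition \eqref{eq:region} confines $uh$ to a compact set depending continuously on $vh$, so $\psi_{\delta,\cT}$ is lower semicontinuous.

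By analyticity, for almost every $h$ the determinant in \eqref{eq:region} vanishes only for linked pairs. For such $h$, Lemma~\ref{lem:linked} shows that each $v$ acquires the stated property as $\delta\downarrow0$ and $\cT\uparrow K$. By (b) and monotone convergence we can choose $\delta$ and $\cT$ with $\int\psi_{\delta,\cT}\,d\mu>c_MM^2-\ve/4$. By (a), for large $X$,
\[
\frac1{2\pi}\int_0^{2\pi}\psi_{\delta,\cT}(h_{\theta,X})\,d\theta>c_MM^2-\ve/4 .
\]
A given $v$ is counted for a set of $\theta$ of measure at most $2X^{-2}$. If it is counted at all, then it is good, $|v^\star|<M$ and $|\pi v|<MX(1+X^{-4})^{1/2}$. These inequalities are satisfied by $(\pi c_MM^2+o(1))X^2$ vectors, and at least $\pi(c_MM^2-\ve/4)X^2$ of them are good.
\end{proof}

\subsection{A parameter space for dual vectors}\label{sec:param}
Let $\Xi\subset\R^2$ be the $K$-span of $\pi(\cL)$ and the $p_j$, regarded as a countable discrete group. For $v\in\Lambda$ define $\chi_v\in\widehat\Xi$ by $\chi_v(x)=\pi v\cdot x\bmod1$. Let $\GG$ be the closure of $\{(v^\star,\chi_v):v\in\Lambda\}$ in $\R^m\times\widehat\Xi$, and write its elements as $g=(g^\star,\chi_g)$.

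For $\ell\in\Q\cL$, the value $v\cdot\ell\bmod1$ is a continuous function of $(v^\star,\chi_v)$. Hence we may view $\Lambda$ as a subgroup of $\GG$, and each $k\Lambda$ is open in $\Lambda$ for the induced topology. So is $\Lambda_0=\{v:v^\star\in V^\star\}$, and hence so is each $k\Lambda_0$.

The map $g\mapsto g^\star$ is proper, so $\{(\pi v,v)\}$ is a lattice in $\R^2\times\GG$. Normalize the Haar measure $dg$ so that this lattice has covolume one. The density theorem for model sets \cite{Sch} states that, as $X\to\infty$,
\begin{equation}\label{eq:weyl}
X^{-2}\sum_{v\in\Lambda}f(\pi v/X,v)\to\iint f(x,g)\,dx\,dg\qquad\text{for }f\in C_c(\R^2\times\GG).
\end{equation}

For $t\in K$ put $\Lambda_t=\{v\in\Lambda:t\pi v\in\pi\Lambda\}$, and define $T_tv\in\Lambda$ by $\pi(T_tv)=t\pi v$. The group $\Lambda_t$ contains some $k\Lambda_0$, so its closure $\GG_t$ is an open subgroup with $\GG_t\cap\Lambda=\Lambda_t$. The linear extension of $T_t$ agrees on $V$ with the map of Section~\ref{sec:normal}. It thus preserves $E$, and $(T_tv)^\star$ is a linear function of $v^\star$. Also $\chi_{T_tv}(x)=\chi_v(tx)$. Consequently $T_t$ extends continuously to $\GG_t$, and for $t\ne0$ it is an isomorphism onto $\GG_{1/t}$. Define the group
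\[
J(g):=\{t\in K:\ g\in\GG_t\}\supset\Z .
\]

Let $\GG'$ be the set of $g$ for which $J(g)$ is finitely generated, say with basis $(\tau_i)$, and
\begin{equation}\label{eq:nondeg}
\text{the vectors }(\tau_i,(T_{\tau_i}g)^\star)\in\R^{1+m}\text{ are linearly independent.}
\end{equation}
Every $v\in\Lambda\setminus\{0\}$ lies in $\GG'$, since the $T_{\tau_i}v$ are independent lattice vectors. We give $\GG'$ the topology of the disjoint union of its subspaces $\{J(g)=J\}$. To select one vector for each direction, set
\[
\cD:=\{g\in\GG':\ |g^\star|<M_0,\ \text{ and }|(T_tg)^\star|\ge M_0\text{ for all }t\in J(g)\cap(0,1)\}.
\]
Put $r_v=|\pi v|/X$, and define measures on the space of triples $(r,\alpha,g)\in\R_{>0}\times\R\times\GG'$ by
\[
\nu_X:=X^{-2}\sum_{v\in\Lambda\cap\cD,\ v\neq0}\delta_{r_v}\otimes d\alpha\otimes\delta_v,\qquad
\nu:=2\pi r\,dr\otimes d\alpha\otimes1_\cD(g)\,dg .
\]

\begin{lem}\label{lem:equi}
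The set $\GG'$ has full measure in $\GG$. As $X\to\infty$, we have $\liminf\nu_X(B)\ge\nu(B)$ for open $B$, and $\limsup\nu_X(B)\le\nu(B)$ for closed $B$ on which $r$ and $\alpha$ are bounded.
\end{lem}
\begin{proof}
For finite $\cT\subset K$ let $J_\cT(g)$ be the group generated by $J(g)\cap\cT$. It is a locally constant function on $\GG$. Given $M$ and $\ve$, we claim that $\cT$ can be chosen so that, for large $X$, $J(v)=J_\cT(v)$ for all but $\ve X^2$ of the non-zero $v\in\Lambda(X,M)$.

These $v$ lie in finitely many cosets of $\Lambda_0$, and $\Q J(v)$ is constant on each coset. Choose a basis $(\tau_i)$ of this space such that the coset lies in every $\Lambda_{\tau_i}$. The group $\{T_tv:t\in J(v)\}$ is generated by its elements in the closed parallelepiped spanned by the $T_{\tau_i}v$. These elements lie in $\Lambda(X,M_1)$ for some $M_1=M_1(M)\ge M$. Proposition~\ref{prop:good}, applied with $M_1$, proves the claim.

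The set $\{g:|g^\star|<M,\ J(g)\ne J_\cT(g)\}$ is open. By \eqref{eq:weyl} its measure is $O_M(\ve)$. In particular $J(g)$ is finitely generated almost everywhere. For a fixed group $J$ with basis $(\tau_i)$, failure of \eqref{eq:nondeg} is an algebraic condition on $g^\star$. Every coset of $V^\star$ that meets the image of the open subgroup $\bigcap_i\GG_{\tau_i}$ contains $v^\star$ for a non-zero $v\in\bigcap_i\Lambda_{\tau_i}$, and \eqref{eq:nondeg} holds at $v$. Hence \eqref{eq:nondeg} holds almost everywhere, and $\GG'$ has full measure.

First omit the restriction to $\cD$ from both measures. For an open subset of one piece $\{J(g)=J\}$ on which $r,\alpha,g^\star$ are bounded, the lower bound follows from \eqref{eq:weyl}, on replacing $J(g)$ by $J_\cT(g)$ at a cost $O(\ve)$. Exhaustion and summation over $J$ give it for all open sets. For closed sets, take complements in a box $\{r<L,\ |\alpha|<L,\ |g^\star|<M\}$ with $M$ admissible; the mass of such a box converges by \eqref{eq:weyl}.

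Finally, by \eqref{eq:nondeg}, only finitely many $t$ are locally relevant in the definition of $\cD$. So the boundary of $\cD$ in $\GG'$ lies in the null set $\bigcup_{t\neq0}\{g\in\GG_t:|(T_tg)^\star|=M_0\}$. Both inequalities therefore survive restriction to $\cD$.
\end{proof}

\section{Asymptotics of $G_R(s)$}

\subsection{Main result}
For $g\in\GG'$, consider the congruences
\begin{equation}\label{eq:cong}
ty+(T_tg)^\star\cdot w\equiv\chi_g(tp_j)\pmod1\qquad\text{for all }t\in J(g).
\end{equation}
Let $Y(g)$ be the set of $y\in\R$ for which they hold with some $j$ and some $w\in\cW_j$. If $v\in\Lambda\setminus\{0\}$ and $(x-p_j,w)\in\cL$, then pairing with $T_tv$ shows that \eqref{eq:cong} holds with $g=v$ and $y=\pi v\cdot x$. Thus
\begin{equation}\label{eq:profile}
\pi v\cdot x\in Y(v)\qquad\text{for all }x\in\cP .
\end{equation}
At most two maximal open intervals disjoint from $Y(g)$ have $0$ in their closure. Let $Q(g)$ be the sum of their squared lengths.

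\begin{thm}\label{thm:explicit}
Let $\cW$ be open. Then
\begin{equation}\label{eq:a}
a_\cP:=\frac{c_\cP}4\int_\cD Q(g)\,dg
\end{equation}
is finite, and $sG(s)\to a_\cP$ as $s\to\infty$. If $\cW$ is tame, then $sG_R(s)\to a_\cP$ as $\min(s,R/s)\to\infty$.
\end{thm}

We put $b=\pi\int_\cD Q\,dg$, and we work with the variables
\[
X=\frac{N(R)}{2\pi Rs}\sim\frac{c_\cP R}{2s},\qquad
\Sigma(R,X):=\frac RX\,\bigl|\{\theta\in[0,2\pi):S_\theta\cap\cP=\emptyset\}\bigr| .
\]
The gaps counted by $F_R(s)$ are those of length at least $1/(RX)$. As in \cite[Sec.~3.3]{HSY}, the measure in the definition of $\Sigma$ equals $\sum_j(\gamma_j-1/(RX))^+=2\pi G_R(s)$. Hence, as $R\to\infty$,
\begin{equation}\label{eq:GSigma}
sG_R(s)=\frac{N(R)}{4\pi^2R^2}\,\Sigma(R,X)=\Bigl(\frac{c_\cP}{4\pi}+o(1)\Bigr)\Sigma(R,X).
\end{equation}
Our task is to compare $\Sigma(R,X)$ with $b$.

\subsection{A uniform bound}\label{sec:bound}
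In this subsection $\cW$ need not be open. For $v\neq0$ define $\theta_v$ by $\pi v=|\pi v|e_{\theta_v}^\perp$, and put $S(v,\alpha)=S_{\theta_v+\alpha/(RX)}$.

Suppose that $S_\theta\cap\cP=\emptyset$, and take $v$ from Lemma~\ref{lem:flat}. Replace it by $T_tv$, where $t\in J(v)\cap(0,1]$ is minimal with $|(T_tv)^\star|<M_0$. Then $v\in\cD$, $r_v\le2M_0$ and $|\pi v\cdot e_\theta|<M_0/R$. After a change of sign of $v$ we have $|\theta-\theta_v|\le2M_0/(R|\pi v|)$. Therefore
\begin{equation}\label{eq:cover}
\Sigma(R,X)\le X^{-2}\sum_{\substack{v\in\Lambda\cap\cD\\0<r_v\le2M_0}}\bigl|\{\alpha:\ |\alpha|\le2M_0/r_v,\ S(v,\alpha)\cap\cP=\emptyset\}\bigr| .
\end{equation}
By \eqref{eq:trivial} and dyadic summation, the terms with $r_v\le\rho$ contribute $O(\rho)$. Thus $\Sigma\ll1$. The sum is empty if $X$ is smaller than a certain constant. Since $F_R(s)\le\frac2sG_R(s/2)$, we obtain, for large $R$ and some $C_0$,
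\begin{equation}\label{eq:bound}
F_R(s)\ll s^{-2}\quad(s>0),\qquad F_R(s)=0\quad(s\ge C_0R).
\end{equation}
In particular $G_R(s)\to G(s)$ for fixed $s$, by dominated convergence.

\subsection{Proof of Theorem \ref*{thm:main}(i),(ii) using Theorem \ref*{thm:explicit}}
Replacing $\cW$ by its interior removes $o(R^2)$ points from the disc of radius $R$, and so does not change $F$. Since $F_R$ is decreasing, for $0<\kappa<1$ we have
\[
\frac{G_R(s)-G_R((1+\kappa)s)}{\kappa s}\le F_R(s)\le\frac{G_R((1-\kappa)s)-G_R(s)}{\kappa s},
\]
and likewise for $F$ and $G$. Insert Theorem~\ref{thm:explicit} and let $\kappa\to0$. Together with \eqref{eq:bound}, this gives (i) and (ii). \qed

\subsection{The main term}
Let $\Delta_\alpha=\{(\xi,\zeta):0<\xi<1,\ \alpha\xi<\zeta<(\alpha+1)\xi\}$. Its projection to the $\zeta$-axis is $I_\alpha=(\min(0,\alpha),\max(0,\alpha+1))$.

The points of $S(v,\alpha)$ are $x=\rho R\,e_{\theta_v+\beta/(RX)}$ with $0<\rho\le1$ and $\alpha<\beta<\alpha+1$. In the coordinates given by $A_{\theta_v}$, and for bounded $\alpha$,
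\begin{equation}\label{eq:coords}
(\xi,\zeta)=\rho\Bigl(\cos\frac\beta{RX},\ RX\sin\frac\beta{RX}\Bigr)=\rho(1,\beta)+O\bigl((RX)^{-2}\bigr),\qquad\pi v\cdot x=r_v\zeta .
\end{equation}
For large $RX$, it follows that $\zeta\in I_\alpha$ on the sector. It also follows that the sector contains any prescribed compact part of $\Delta_\alpha$, uniformly for bounded $\alpha$.

For an open set $O$ and $\eta\ge0$, let $O^\eta$ be the set of centres of closed $\eta$-balls contained in $O$. Let $Z^\eta$ be the set of $(r,\alpha,g)$ for which \eqref{eq:cong} has no solution with
\[
y=r\zeta,\qquad(\xi,\zeta)\in\Delta_\alpha^\eta,\qquad w\in\cW_j^\eta,
\]
for any $j$. In particular $Z:=Z^0=\{(r,\alpha,g):rI_\alpha\cap Y(g)=\emptyset\}$.

\begin{lem}\label{lem:Z}
The sets $Z^\eta$ are closed and decrease to $Z$ as $\eta\downarrow0$. For $\eta>0$ we have $Z\subset\Int Z^\eta$. Finally, $\nu(Z)=b$.
\end{lem}
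\begin{proof}
It suffices to impose \eqref{eq:cong} on a basis of $J(g)$. By \eqref{eq:nondeg}, the resulting linear system in $(y,w)$ is surjective. Solutions in open sets thus persist under perturbation, so $Z^\eta$ is closed. Clearly $\bigcap_{\eta>0} Z^\eta=Z$. If a sequence outside $Z^\eta$ converges, then a subsequence of the corresponding solutions converges to a solution in $\Delta_\alpha\times\cW_j$. So the limit lies outside $Z$.

We have $(r,\alpha,g)\in Z$ if and only if $(r\alpha,r\alpha+r)$ lies in one of the intervals in the definition of $Q(g)$. An interval of length $\omega$ therefore contributes $\int_0^\infty(\omega/r-1)^+\,2\pi r\,dr=\pi\omega^2$.
\end{proof}

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
If $\cW$ is open, then $\limsup\Sigma(R,X)\le b$ as $\min(X,R/X)\to\infty$.
\end{prop}
\begin{proof}
Fix $\rho,\eta,\ve>0$. At a cost $O(\rho)$ we may restrict \eqref{eq:cover} to the closed box $B=\{\rho\le r\le2M_0,\ |\alpha|\le2M_0/\rho\}$. Put $M'=2c_n/\eta$ and apply Proposition~\ref{prop:good} with $M=3\max(M',M_0)$. The vectors which are not good contribute $O(\ve/\rho)$.

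Let $v$ be good, and suppose that $(r_v,\alpha,v)\in B\setminus Z^\eta$. We claim that $S(v,\alpha)$ meets $\cP$ once $X$ and $R/X$ are large. Take a solution $(\xi,\zeta,w)$ with index $j$, and put
\[
z=A_{\theta_v}(\xi,\zeta,w)-(p_j,0).
\]
Then \eqref{eq:cong} says that $T_tv\cdot z\in\Z$ for all $t\in J(v)$. Let $u\in\Lambda$ be such that its vector \eqref{eq:dual}, with $\theta=\theta_v$, has length at most $M'$. Then $u\in\Lambda(X,M)$ and
\[
|\det(\pi u,\pi v)|=|\pi v|\,|\pi u\cdot e_{\theta_v}|\le2M_0M'X/R\le\delta .
\]
Since $v$ is good, $u=T_tv$ for some $t\in J(v)$. Hence $u\cdot z\in\Z$.

Lemma~\ref{lem:kron} now gives $\ell\in\cL$ with $|A_{\theta_v}^{-1}(\ell-z)|<\eta/2$. Then $\ell^\star\in\cW_j$, so $\pi\ell+p_j\in\cP$. This point has coordinates in $\Delta_\alpha^{\eta/2}$, and so lies in $S(v,\alpha)$. This proves the claim.

We conclude that $\Sigma\le\nu_X(Z^\eta\cap B)+O(\rho+\ve/\rho)$. Apply Lemmas~\ref{lem:equi} and~\ref{lem:Z}, and let $\ve$, $\eta$, $\rho$ tend to zero in this order.
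\end{proof}

\subsection{The lower bound}
Tameness enters only through the next lemma.

\begin{lem}\label{lem:tame}
If $\cW$ is tame, then $\nu(\Int Z)=\nu(Z)$.
\end{lem}
\begin{proof}
Fix a finitely generated group $\Z\subset J\subset K$ and a bounded open interval $I$. Work in the open subgroup $\GG_J=\bigcap_{t\in J}\GG_t$, near a point $g_0$ at which \eqref{eq:nondeg} holds for a basis of $J$. We claim that the set $Z(I)$ of $g$ for which the congruences \eqref{eq:cong}, $t\in J$, have no solution in any $I\times\cW_j$ has null boundary.

This suffices. Indeed, let $\alpha\notin\{0,-1\}$ and $\kappa>0$. If $J(g)=J$ and $g$ is interior to $Z((1+\kappa)rI_\alpha)$, then $(r,\alpha,g)\in\Int Z$. The claim and Fubini's theorem thus give $\nu(\Int Z)\ge(1+\kappa)^{-2}\nu(Z)$.

Let $\Xi'$ be the $\cO_K$-module generated by the sets $Jp_j$. The congruences depend only on $\varpi(g):=(g^\star,\chi_g|_{\Xi'})$. The homomorphism $\varpi$ is proper. It maps $\GG_J$ openly onto a Lie group and carries Haar measure to Haar measure. The Lie algebra $\fp$ of this group is a subspace of $V^\star\times\Hom(\Xi',\R)$. The latter is a module over $K_\R=K\otimes\R$, with $\tau(u,\phi)=(T_\tau^\star u,\phi(\tau\,\cdot))$. For $\tau\in\cO_K$ and $g$ near $0$ we have $T_\tau g\in\GG_J$ and $\varpi(T_\tau g)=\tau\varpi(g)$. Hence $\fp$ is a $K_\R$-submodule.

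Use $P=(u,\phi)\in\fp$ as a local coordinate at $\varpi(g_0)$, and lift the congruences to equations. Only finitely many choices of the implied integers can give solutions. Fix one choice, an index $j$, and one convex or semi-algebraic piece $\cW'$ of $\cW_j$. The equations say that the affine functions of $(y,w)$
\[
\Phi(\lambda,P):=f_0(\lambda)+f_1(\lambda P),\qquad\lambda\in J_\R:=J\otimes\R\subset K_\R,
\]
have a common zero in $I\times\cW'$. Here $f_0$ is linear in $\lambda$, and $f_1(u,\phi)$ is the function $u\cdot w-\phi(p_j)$. Locally $Z(I)$ is a finite intersection of the sets of $P$ for which there is no such zero. It is enough to show that each of these sets has null boundary.

If $\cW'$ is semi-algebraic, so is the set in question, by the Tarski--Seidenberg theorem. Its boundary is then null.

Let $\cW'$ be convex. The system is surjective, so it maps $I\times\cW'$ onto an open convex set. By separation, there is no solution exactly when $P$ lies in the closed set
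\[
N:=\{P:\ \Phi(\lambda,P)\in\cC\text{ for some }\lambda\ne0\},
\]
where $\cC$ is the convex cone of affine functions that are non-negative on $I\times\cW'$. The algebra $K_\R$ has finitely many ideals $\fa$. The $\lambda\in J_\R$ which generate a given $\fa$ form an open subset $O_\fa$ of $\fa\cap J_\R$. For these $\lambda$ we have $\lambda\fp=\fa\fp$, so
\[
\Phi:O_\fa\times\fp\to f_0(\fa\cap J_\R)+f_1(\fa\fp)
\]
is a submersion into a vector space. In suitable local coordinates, $\Phi^{-1}(\cC)$ is therefore convex. It follows that $N$ is a countable union of images of convex sets under smooth maps. We regard each of these convex sets inside its affine hull.

By Sard's theorem, almost every $P\in N$ is the image of a point at which such a map is a submersion. The convex set contains a truncated open cone at that point. Hence, for all small $\rho$, $N$ contains a ball of radius $\gg\rho$ within distance $\rho$ of $P$. So $P$ is not a density point of $\partial N$. Since $\partial N\subset N$, Lebesgue's density theorem shows that $\partial N$ is null.
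\end{proof}

\begin{proof}[Proof of Theorem \ref*{thm:explicit}]
Fix $L\ge M_0$ and $\ve>0$, and put $B_L=\{r<L,\ |\alpha|<L\}$. Apply Proposition~\ref{prop:good} with $M=L$. Assume that $X$ is large and
\begin{equation}\label{eq:slarge}
R/X>2L^3/\delta .
\end{equation}
Suppose that $(r_{v_i},\alpha_i,v_i)\in B_L$ for $i=1,2$, with $v_i\in\cD$ good, and that $S(v_1,\alpha_1)=S(v_2,\alpha_2)$. Then $|\theta_{v_1}-\theta_{v_2}|\le2L/(RX)$, so $|\det(\pi v_1,\pi v_2)|\le\delta$. Thus $v_2=T_tv_1$ with $t>0$, and the definition of $\cD$ forces $t=1$. Consequently, for any Borel set $B\subset B_L$, the angles $\theta_v+\alpha/(RX)$ with $v\in\cD$ and $(r_v,\alpha,v)\in B$ fill a set of measure at least
\begin{equation}\label{eq:fill}
\frac XR\bigl(\nu_X(B)-2L\ve\bigr).
\end{equation}

\emph{Tame windows.} Take $B=Z\cap B_L$. By \eqref{eq:profile} and \eqref{eq:coords}, the corresponding sectors miss $\cP$. Lemmas~\ref{lem:equi} and~\ref{lem:tame} give $\liminf\Sigma\ge b$ as $\min(X,R/X)\to\infty$, on letting $\ve\to0$ and then $L\to\infty$.

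\emph{General open windows.} Fix $s$ so large that \eqref{eq:slarge} holds for large $R$, and let $R\to\infty$. Given $\kappa>0$, choose $\eta>0$ with two properties. First, each $\overline{\cW_j}\setminus\cW_j^\eta$ has measure less than $\kappa$. Second, for $|\alpha|<L$ and large $R$, the points \eqref{eq:coords} with $\rho$ and $\beta-\alpha$ in $[\kappa,1-\kappa]$ lie in $\Delta_\alpha^\eta$. Take $B=Z^\eta\cap B_L$. By Lemmas~\ref{lem:equi} and~\ref{lem:Z}, $\liminf\nu_X(B)\ge\nu(Z\cap B_L)$.

If one of the corresponding sectors contains a point $x\in\cP$, then one of the following holds:
\begin{itemize}
\item $|x|/R\notin[\kappa,1-\kappa]$, or $x$ comes from some $w\in\cW_j\setminus\cW_j^\eta$;
\item the direction of $x$ is within $\kappa/(RX)$ of an edge of the sector.
\end{itemize}
The first case concerns $O(\kappa R^2)$ points, each of which lies in $S_\theta$ for a set of $\theta$ of measure $1/(RX)$. In the second case each of the $O(R^2)$ points excludes measure $2\kappa/(RX)$. In total we exclude measure $O(\kappa R/X)$, so
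\[
\liminf_{R\to\infty}\Sigma\ge\nu(Z\cap B_L)-2L\ve-O(\kappa s^2).
\]
Let $\kappa\to0$, then $s\to\infty$, then $\ve\to0$, and finally $L\to\infty$. By \eqref{eq:GSigma} we get $\liminf_{s\to\infty} sG(s)\ge c_\cP b/(4\pi)$. In particular $b<\infty$, by \eqref{eq:bound}.

In both cases Proposition~\ref{prop:upper} supplies the matching upper bound.
\end{proof}

\section{The leading coefficient and the largest gaps}

\subsection{Positivity; proof of Theorem \ref*{thm:main}(iii)}
We may assume that $\cW$ is open. For $t\in J(g)\setminus\{0\}$ we have $J(T_tg)=t^{-1}J(g)$ and $Y(T_tg)=tY(g)$. Each $g\in\GG'$ with $|g^\star|<M_0$ is mapped into $\cD$ by one of the countably many maps $T_t$, and these maps preserve null sets. Hence $a_\cP>0$ as soon as $Q>0$ on a subset of $\{|g^\star|<M_0\}$ of positive measure.

Suppose that $q$ is outside the rational span of the projection of the original lattice. Then no $p_j$ lies in $\Q\,\pi(\cL)$. On the compact group $\{g:g^\star=0\}$, the character $g\mapsto\chi_g(p_j)$ has infinite order. Otherwise $\chi_g(kp_j)\equiv-g^\star\cdot w$ on $\GG$ for some $k\ge1$ and $w\in\R^m$, which means that $(kp_j,w)\in\cL$. The kernels of these finitely many characters are therefore null in that compact group. So there is $g_0$ with $g_0^\star=0$ and $\chi_{g_0}(p_j)\ne0$ for all $j$. For $g$ near $g_0$, the case $t=1$ of \eqref{eq:cong} keeps $Y(g)$ away from $0$. Hence $Q(g)>0$.

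Next, $V$ is a free $K_\R$-module, and $E$ is a two-dimensional subspace of its component at the given embedding $K\subset\R$.

Suppose that $\cL$ is of Hilbert type, so that $E$ is this whole component. For $g\in\GG'$ in the open subgroup $\overline{\Lambda_0}$, a basis $(\tau_i)$ of $J(g)$ spans $K$. Write the idempotent of $K_\R$ belonging to that component as $\sum\tau_i\otimes\lambda_i$. Then $\sum\lambda_i\tau_i=1$ and $\sum\lambda_i(T_{\tau_i}g)^\star=0$. So in \eqref{eq:cong}, $y$ is determined by $j$ and the implied integers, and these integers are bounded when $y$ is. Thus $Y(g)$ is locally finite and $Q(g)>0$.

Suppose finally that $\cL$ is not of Hilbert type. Then $V^\star$ has a non-zero component at every infinite place of $K$. Hence there is $u\in V^\star$ such that the $T_{\tau_i}^\star u$ are linearly independent whenever the $\tau_i$ are independent over $\Q$. Moving $g^\star$ far in the direction $u$, we see that dependence of the vectors $(T_{\tau_i}g)^\star$ is a proper algebraic condition on each coset of $V^\star$. They are thus independent for almost every $g$. Under the last hypothesis of (iii) we may take $p_1=0$ and $0\in\cW_1$. Then \eqref{eq:cong} has a solution $w\in\cW_1$ for every small $y$. So $Q=0$ almost everywhere. \qed

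\subsection{Generic lattices; proof of (\ref*{eq:generic})}\label{sec:generic}
For almost every lattice, $\cL^\star$ is dense, $\pi$ is injective on $\cL$, and $K=\Q$. We use only these properties. Let $q\notin\Q\,\pi(\cL)$, and let $\widehat\Lambda$ be the profinite completion of $\Lambda$. The map $v\mapsto(v^\star,v,\chi_v(q))$ extends to a proper homomorphism $\GG\to\R^m\times\widehat\Lambda\times\R/\Z$. It is onto, because no non-trivial character of the target vanishes on $\Lambda$.

Here $\cD=\{|g^\star|<M_0,\ J(g)=\Z\}$, and the second condition has probability $1/\zeta(m+2)$. On $\cD$ we have $Y(g)=\Z-\chi_g(q)-g^\star\cdot\cW$. The interval $g^\star\cdot\cW$ has length $\|g^\star\|$, where $\|\cdot\|$ is the norm with unit ball $(\cW-\cW)^*$. The mean of $Q$ over $\chi_g(q)$ is thus $((1-\|g^\star\|)^+)^3$. Taking $M_0$ large, we get
\[
a_\cP=\frac{c_\cP\covol(\cL)}{4\zeta(m+2)}\int_{\|u\|<1}(1-\|u\|)^3\,du .
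\]
Since $c_\cP\covol(\cL)=\vol(\cW)$, this is \eqref{eq:generic}.

\subsection{Proofs of Theorem \ref*{thm:largest} and Corollary \ref*{cor:moment}}\label{sec:largest}
Fix $e=e_\theta$, and put
\begin{gather*}
\Theta=\{(x\cdot e^\perp)/\rho:\ x\in\cP,\ 0<\rho\le1\},\\
\Theta_R=\{R\beta:\ |\beta|<\tfrac\pi2,\ \rho e_{\theta+\beta}\in\cP\text{ for some }0<\rho\le R\}.
\end{gather*}
The set $\overline\Theta$ contains the complement of a bounded interval, and the components of $\R\setminus\overline\Theta$ are exactly the corridors with direction $e$. Since $|\sin\beta|\le|\beta|$, we have $\Theta_R\subset\Theta$.

Conversely, let $x\in\cP$ and $0<\rho<1$. For each $\ve>0$, the times $\tau$ with $\dist((\tau e,0),\cL)<\ve$ are relatively dense. As $\cW$ is open, for small $\ve$ this gives points $\tilde x\in\cP$ with $\tilde x\cdot e=\rho R+O_{x,\ve}(1)$ and $|(\tilde x-x)\cdot e^\perp|<\ve$. Hence every point of $\overline\Theta$ is a limit of points of $\Theta_R$. It follows that each corridor with direction $e$ yields exactly one gap, of length $(\omega+o(1))/R$ where $\omega$ is its width. All other gaps within $O(1/R)$ of $e$ have length $o(1/R)$.

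Now fix $X$. By Section~\ref{sec:bound}, every empty sector of angle $1/(RX)$ lies within $O_X(1/R)$ of one of finitely many directions $e_{\theta_v}$, which do not depend on $R$. In particular every corridor wider than $1/X$ has one of these directions. This proves that $C$ is finite and that $R\gamma_k(R)\to\omega_k$. In the situation of \eqref{eq:transition} we thus have $N(R)F_R(s)\to C(X)$, while $s^2/N(R)\to c_\cP/(4\pi X^2)$. This proves Theorem~\ref{thm:largest}.

Comparing \eqref{eq:transition} with \eqref{eq:uniform} gives the first formula of Corollary~\ref{cor:moment}. The left side of the second formula is $2\int_0^\infty sF_R(s)\,ds$. To evaluate it, use \eqref{eq:uniform} on $[L,R/L]$ and \eqref{eq:bound} elsewhere, and let $L\to\infty$. \qed

\subsection{A window for which uniformity fails}
\begin{prop}\label{prop:wild}
For each real quadratic field there is a regular window satisfying \eqref{eq:quad} for which \eqref{eq:uniform} fails.
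\end{prop}
\begin{proof}
Write $b(\cW)=4\pi a_\cP/c_\cP$, and let $B_\rho$ be the open disc of radius $\rho$ about $0$. By \cite[Sec.~3.1]{HSY}, $a_\cP$ is unchanged when the window is dilated. Hence $b(B_2)=b(B_1)/4$.

We use the same $\cD$ for all windows containing $B_1$. In the setting \eqref{eq:quad}, the congruences \eqref{eq:cong} give
\[
Y(g)=\{\beta\in J(g)^\vee:\ \beta'\in g^\star\cdot\cW\},
\]
where $J^\vee\subset K$ is the dual of $J$ for the trace form. Let $z\ne0$. For almost every $g$ we have $g^\star\cdot z\notin K$, and then $Q(g)$ is unchanged on adding a small enough disc about $z$ to the window. By dominated convergence, adding such a disc decreases $b$ by as little as we please.

Enumerate the lines defined over $K$ which meet $B_2$. On the $i$-th line choose a point $z_i\in B_2\setminus\{0\}$ within $1/i$ of $\partial B_2$. Choose inductively discs $D_i\subset B_2$ about $z_i$, of radius less than $1/i$, such that adding $D_i$ decreases $b$ by less than $2^{-i-1}b(B_1)$. Put $\cW=B_1\cup\bigcup_iD_i$. Its boundary lies in a countable union of circles, so $\cW$ is regular. By dominated convergence, $b(\cW)\ge b(B_1)/2=2b(B_2)$.

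By Section~\ref{sec:largest}, corridors occur only in directions orthogonal to some $v\in K^2\setminus\{0\}$. For such $v$ and any open window,
\[
\{v\cdot x:x\in\cP\}=\{\beta\in v_1\cO_K+v_2\cO_K:\ \beta'\in v'\cdot\cW\}.
\]
So the corridors depend only on which lines over $K$ meet the window, and they are the same for $\cW$ and $B_2$. Corollary~\ref{cor:moment} for $B_2$ gives $C(X)\sim b(B_2)X^2$. But \eqref{eq:uniform} for $\cW$, together with \eqref{eq:transition}, would give $C(X)\sim b(\cW)X^2$.
\end{proof}

\section{Error terms in the quadratic case}\label{sec:rate}
In this section we prove Theorem~\ref{thm:rate}. We assume \eqref{eq:quad}, with $\cW$ convex. Let $\lambda>1$ be the fundamental unit of $K$ and $\Delta_K$ its discriminant.

\subsection{A lattice point estimate}
\begin{lem}\label{lem:count}
Fix a fractional ideal $\fa$ and a bounded region of $\R^2$. Uniformly for convex sets $\cE$ in this region and for $T>0$,
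\[
\#\{v\in\fa\times\fa:\ |v|\le T,\ v'\in\cE\}=\frac{\pi T^2\Area(\cE)}{\Delta_K\Nr(\fa)^2}+O(T+1).
\]
\end{lem}
\begin{proof}
We may assume $T\ge2$. We smooth at scale $1$ in $v$ and at scale $1/T$ in $v'$. To get upper and lower bounds, we first replace $T$ by $T\pm1$, and $\cE$ by its outer or inner parallel set at distance $1/T$. This preserves convexity and changes the main term by $O(T)$. By Poisson summation it remains to prove that
\begin{equation}\label{eq:poisson}
\sum_{u\ne0}T^{1/2}|u|^{-3/2}\,|\widehat{1_\cE}(u')|\,(1+|u|)^{-2}(1+|u'|/T)^{-2}\ll T .
\end{equation}
Here the coordinates of $u$ run over a fixed fractional ideal, so $|u||u'|\gg1$.

Consider a dyadic block $|u|\asymp A$, $|u'|\asymp B$, with $AB\gg1$. Its points $u'$ are separated by $\gg1/A$, so there are $O(A^2B^2)$ of them. We claim that
\begin{equation}\label{eq:block}
\sum_{\text{block}}|\widehat{1_\cE}(u')|\ll A^2B^{1/2}+A .
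\end{equation}
This is trivial for $B\le1$. For $B>1$ put $\delta=B^{-1/2}$. In coordinates with first axis along $u'$, Green's theorem gives
\[
|\widehat{1_\cE}(u')|\ll B^{-1}\Bigl|\int_{\partial\cE}e^{-2\pi i|u'|w_1}\,dw_2\Bigr| .
\]
On the two arcs where the normal makes an angle greater than $\delta$ with $\pm u'$, the slope $dw_2/dw_1$ is monotone and $O(1/\delta)$. These arcs contribute $O(1/(B\delta))$ to the integral. We bound the rest by arc length. A given normal is within angle $\delta$ of $\pm u'$ for $O(A^2B^2\delta+AB)$ points of the block, and $\partial\cE$ has bounded length. So the sum in \eqref{eq:block} is $\ll B^{-1}(A^2B/\delta+A^2B^2\delta+AB)$, as claimed.

The left side of \eqref{eq:poisson} is therefore
\[
\ll T^{1/2}\sum_{AB\gg1}\bigl(A^{1/2}B^{1/2}+A^{-1/2}\bigr)(1+A)^{-2}(1+B/T)^{-2}\ll T,
\]
where $A$ and $B$ run over powers of $2$.
\end{proof}

In particular $N(R)=c_\cP\pi R^2+O(R)$.

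\subsection{Counting corridors}
Fix integral representatives of the ideal classes. Let $\cR$ be the set of $v\in\cO_K^2$ such that $I=v_1\cO_K+v_2\cO_K$ is one of them and $1\le|v'|<\lambda$. Each ray spanned by a vector of $K^2$ contains exactly one element of $\cR$, and $|v|\gg1$ on $\cR$.

For $\alpha\in I$, the solutions $x\in\cO_K^2$ of $v\cdot x=\alpha$ form a coset of $I^{-1}v^\perp$. Every axis-parallel rectangle of sufficiently large area meets the Minkowski embedding of $I^{-1}$, because this lattice is invariant under units; see \cite[Sec.~3.5]{HSY}. Hence there is $C_1$ such that:
\begin{quote}
$(*)$ If the line $v'\cdot w=\alpha'$ cuts $\cW$ in a chord of length $l>0$, then every segment of length $C_1|v|/l$ on the line $v\cdot x=\alpha$ meets $\cP$.
\end{quote}
If there is no chord, the line $v\cdot x=\alpha$ misses $\cP$.

Let $\alpha(v)$ be the least positive $\alpha\in I$ for which there is a chord. Equivalently, it is the least positive $\alpha\in I$ with $v'\notin\alpha'\cW^*$. Suppose that $\cW$ contains the disc of radius $r_0$ about $0$, and fix $\alpha_0\in I$ with $\alpha_0>0$ and $|\alpha_0'|<r_0/2$. For $\alpha=0$ and $\alpha=\alpha_0$ the chord has length at least $r_0$. Thus $\alpha(v)\le\alpha_0$. Its conjugate is bounded as well, so $\alpha(v)$ takes finitely many values. Put
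\[
d(v):=\dist(v',\alpha(v)'\cW^*)\in(0,\lambda).
\]
The chord for $\alpha=\alpha(v)$ has length $\gg d(v)$. To see this, let $h=\sup_{w\in\cW}v'\cdot w/\alpha'>1$. By convexity the chord has length at least $2r_0(1-1/h)$. On the other hand $v'/h\in\alpha'\cW^*$, so $d(v)\le\lambda(1-1/h)$.

Each $v\in\cR$ accounts for two corridors, one for each unit vector $e$ orthogonal to $v$. They lie on the side $v\cdot x>0$ and have width $\omega(v)=\alpha(v)/|v|$. So $C(X)=2\#\{v\in\cR:|v|\le\alpha(v)X\}$.

\begin{lem}\label{lem:C}
For $X\ge2$ we have $C(X)=bX^2+O(X\log X)$.
\end{lem}
\begin{proof}
Fix $I$ and the value of $\alpha(v)$. The resulting condition on $v'$ defines a Boolean combination of finitely many convex sets. Its indicator function is an integer combination of indicator functions of bounded convex sets.

Detect the condition $v_1\cO_K+v_2\cO_K=I$ by M\"obius inversion over the ideals $\mathfrak cI$. Only $\Nr(\mathfrak c)\ll X$ occurs. Write $\mathfrak cI=\beta\tilde I$, where $\tilde I$ is one of our representatives, $|\beta'|\asymp1$ and $|\beta|\asymp\Nr(\mathfrak c)$. After dividing $v$ by $\beta$, Lemma~\ref{lem:count} gives a main term proportional to $X^2\Nr(\mathfrak c)^{-2}$ and an error $O(X/\Nr(\mathfrak c))$. The errors sum to $O(X\log X)$, and completing the sum of the main terms costs $O(X)$. The leading constant is $b$, by Corollary~\ref{cor:moment}.
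\end{proof}

The set $\{z:0<\dist(z,\alpha'\cW^*)\le\ve\}$ is a difference of two convex sets and has area $O(\ve)$ for $\ve\ll1$. Hence Lemma~\ref{lem:count} also gives
\begin{equation}\label{eq:thin}
\#\{v\in\cR:\ T_1<|v|\le T_2,\ d(v)\le\ve\}\ll\ve(T_2^2-T_1^2)+T_2+1 .
\end{equation}

\subsection{Estimating the error term}
By \eqref{eq:bound} we may assume that $s$ and $X\asymp R/s$ are large. Call a gap \emph{large} if its length is at least $1/(RX)$. We show that the number of large gaps satisfies
\begin{equation}\label{eq:compare}
N(R)F_R(s)=C(X)+O\Bigl(\frac{X^2\log s}{s}+X\log X\Bigr).
\end{equation}

Each large gap contains an empty sector $S_\theta$. By Section~\ref{sec:bound}, this sector lies within $O(1/(R|u|))$ of a direction $e$ orthogonal to $u$, where $(u,u')\in\Lambda$, $|u|\ll X$ and $|u'|\ll1$. Let $v\in\cR$ be parallel to $u$. Then $u=tv$ with $|tt'|\gg1$, so $|v|\le|v||v'|\ll|u||u'|\ll|u|$. Hence, for a constant $C_2\ge\max\alpha_0$, we have $|v|\le C_2X$ and the sector lies within $C_2/(R|v|)$ of $e$.

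For any $v\in\cR$ with $|v|\le C_2X$, statement $(*)$ with $\alpha=0$ shows that $e$ is the direction of a point of $\cP$ in the disc of radius $R$. Our sector thus lies on one side of $e$, and we choose the sign of $v$ so that $v\cdot x>0$ there. We assign the gap to the pair $(v,e)$. At most $C_2X/|v|$ gaps are assigned to each pair.

Call the gap adjacent to $e$ on that side the \emph{first gap} of $(v,e)$. Its length is at least $\omega(v)/R$. By $(*)$ with $\alpha=\alpha_0$, it is also $O(1/(R|v|))$. Non-parallel $v,\tilde v\in\cR$ have $|\det(v,\tilde v)|\gg1$, since the determinant is a non-zero algebraic integer with bounded conjugate. If $|\tilde v|\le C_2X$, their lines therefore make an angle $\gg s/(R|v|)$. So distinct pairs have distinct first gaps, and there are at least $C(X)$ large gaps.

For the upper bound, let $C_3$ be a large constant. By \eqref{eq:thin} and dyadic summation over $|v|\asymp T$, the number of gaps assigned to pairs with $d(v)<C_3/s$ is
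\[
\ll\sum_{1\ll T\ll X}\frac XT\Bigl(\frac{T^2}s+T\Bigr)\ll\frac{X^2}s+X\log X .
\]

Now let $d=d(v)\ge C_3/s$, and write $\omega=\omega(v)\asymp1/|v|$. By $(*)$, the points of $\cP$ on the line $v\cdot x=\alpha(v)$ have spacing $O(|v|/d)=O(s|v|/C_3)$. Consider a sector of angle $1/(RX)$ whose angles from $e$ lie in $[\omega/R,\ C_2/(R|v|)]$. Its bounding rays cut from this line a segment of length $\gg R^2|v|/(RX)\asymp s|v|$. All but a piece of length $\omega$ of this segment lies in the disc of radius $R$. If $C_3$ and $s$ are large, the sector therefore meets $\cP$. So only the first gap can be assigned to $(v,e)$.

The same line contains a point of $\cP$ in the disc with $x\cdot e=R-O(|v|/d)$. Hence the first gap has length at most $\frac\omega R\bigl(1+O(\frac1{sd})\bigr)$. If it is large but $v$ is not counted by $C(X)$, then
\[
\alpha(v)X<|v|\le\alpha(v)X\Bigl(1+O\Bigl(\frac1{sd}\Bigr)\Bigr).
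\]
By \eqref{eq:thin}, there are $O(X)$ such $v$ with $d\le1/X$. Each dyadic range of $d\ge\max(1/s,1/X)$ contains $O(X^2/s+X)$ of them, and there are $O(\min(\log s,\log X))$ such ranges. This proves \eqref{eq:compare}.

Finally, $s^2/N(R)=N(R)/(2\pi RX)^2=\frac{c_\cP}{4\pi}X^{-2}(1+O(1/R))$. Combining this with \eqref{eq:compare} and Lemma~\ref{lem:C}, we obtain
\[
s^2F_R(s)=a_\cP+O\Bigl(\frac{\log s}s+\frac{\log X}X\Bigr).
\]
Since $a_\cP>0$, Theorem~\ref{thm:rate} follows. \qed

\begin{thebibliography}{99}
\bibitem{ASW} F. Adiceam, Y. Solomon and B. Weiss, \emph{Cut-and-project quasicrystals, lattices and dense forests}, J. London Math. Soc. 105 (2022), 1167--1199.
\bibitem{BGHJ} M. Baake, F. G\"otze, C. Huck and T. Jakobi, \emph{Radial spacing distributions from planar point sets}, Acta Cryst. A 70 (2014), 472--482.
\bibitem{BCZ} F. Boca, C. Cobeli and A. Zaharescu, \emph{Distribution of lattice points visible from the origin}, Comm. Math. Phys. 213 (2000), 433--470.
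\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.
\bibitem{Det} C. Dettmann, \emph{New horizons in multidimensional diffusion: the Lorentz gas and the Riemann hypothesis}, J. Stat. Phys. 146 (2012), 181--204.
\bibitem{EM} N. Elkies and C. McMullen, \emph{Gaps in $\sqrt n$ mod $1$ and ergodic theory}, Duke Math. J. 123 (2004), 95--139.
\bibitem{Fur} H. Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.
\bibitem{GKW} I. Gringlaz, R. Kumar and B. Weiss, \emph{On the error bounds for visible points in some cut-and-project sets}, arXiv:2505.02631.
\bibitem{Hall} R. R. Hall, \emph{A note on Farey series}, J. London Math. Soc. (2) 2 (1970), 139--148.
\bibitem{Ham} G. Hammarhjelm, \emph{Gap asymptotics of the directions in an Ammann--Beenker-like quasicrystal}, arXiv:2106.07422.
\bibitem{HSY} G. Hammarhjelm, A. Str\"ombergsson and S. Yu, \emph{Asymptotic estimates of large gaps between directions in certain planar quasicrystals}, arXiv:2409.19514.
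\bibitem{KL} H. Koivusalo and J. Lagac\'e, with an appendix by M. Bj\"orklund and T. Hartnick, \emph{Sharp density discrepancy for cut and project sets: an approach via lattice point counting}, arXiv:2401.01803.
\bibitem{KS} A. Kraemer and D. Sanders, \emph{Embedding quasicrystals in a periodic cell: dynamics in quasiperiodic structures}, Phys. Rev. Lett. 111 (2013), 125501.
\bibitem{MS10} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.
\bibitem{MS14} J. Marklof and A. Str\"ombergsson, \emph{Free path lengths in quasicrystals}, Comm. Math. Phys. 330 (2014), 723--755; correction, ibid. 374 (2020).
\bibitem{MS15} J. Marklof and A. Str\"ombergsson, \emph{Visibility and directions in quasicrystals}, Int. Math. Res. Not. (2015), 6588--6617.
\bibitem{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.
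\bibitem{RSW} R. R\"uhr, Y. Smilansky and B. Weiss, \emph{Classification and statistics of cut-and-project sets}, J. Eur. Math. Soc. 26 (2024); arXiv:2012.13299.
\bibitem{Sch} M. Schlottmann, \emph{Cut-and-project sets in locally compact abelian groups}, in: Quasicrystals and Discrete Geometry, Fields Inst. Monogr. 10, Amer. Math. Soc., 1998, 247--264.
\end{thebibliography}
\end{document}
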